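\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\bd}{\mathbf d}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\ff}{\mathcal F}
\newcommand{\Sgm}{\mathcal S_{\mathrm{gm}}}
\newcommand{\Dq}{\mathcal D^q_{\underline w_0}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\sspan}{\operatorname{span}}
\newcommand{\ve}{\varepsilon}

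\begin{document}

\title{Monomial PBW degenerations from one interior point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backhaus, Fang and Fourier proved that in types $\mathtt A_n$, $\mathtt C_n$, $\mathtt B_3$, $\mathtt D_4$ and $\mathtt G_2$ there is a weighted PBW filtration for which every finite dimensional simple module degenerates to the quotient by a monomial ideal. We give a short proof which needs no description of the resulting bases and no dimension count. Reduction modulo $p$ shows, in any type, that it suffices for one explicit point to be interior to the cone of essential monomials. In the five types above this follows from a factorization of the product of all root variables.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Fix a complex simple Lie algebra $\g=\n^+\oplus\mathfrak h\oplus\n^-$ of rank $n$. A choice $\bd$ of degrees for the positive roots filters $U(\n^-)$, and with it each finite dimensional simple module $V(\lambda)$. If $\bd$ is strictly subadditive, then $V(\lambda)$ degenerates to a quotient $S(\n^-)/I^\bd(\lambda)$ of the symmetric algebra. When this ideal is monomial, the monomials outside it single out a basis of $V(\lambda)$. Backhaus, Fang and Fourier \cite{BFF} studied two questions.
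\begin{enumerate}
\item[(Q)] Which degrees on Lusztig's root vectors degenerate $U_q(\n^-)$ to a skew polynomial algebra $S_q(\n^-)$?
\item[(P)] Can $\bd$ be chosen so that all the ideals $I^\bd(\lambda)$ are monomial?
\end{enumerate}
We reprove their answers to both. The new argument concerns (P), where the difficulty lies.

\subsection{The quantum question}
The quantum degree cone $\Dq$ of a reduced decomposition $\underline w_0$ of the longest Weyl group element is recalled in Section~\ref{sec:quantum}.

\begin{thma}[\cite{BFF}]
The set $\Dq$ is a non-empty open polyhedral cone. A degree function with values in $\N$ makes $U_q(\n^-)$ a filtered algebra with associated graded algebra $S_q(\n^-)$ precisely when it lies in $\Dq$.
\end{thma}

This is a quick consequence of the Levendorskii--Soibelman formula. We include a proof for completeness, along the lines of the original one.

\subsection{The classical question}
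The solutions of (P) form the \emph{global monomial set} $\Sgm$.

\begin{thmb}[\cite{BFF}]
The set $\Sgm$ is non-empty in types $\mathtt A_n$, $\mathtt C_n$, $\mathtt B_3$, $\mathtt D_4$ and $\mathtt G_2$.
\end{thmb}

Type $\mathtt A_n$ goes back to \cite{FFR}. The proof in \cite{BFF} determines the monomial bases of all fundamental modules, and then needs to know that their Minkowski sums have $\dim V(\lambda)$ elements. This is supplied by five separate theorems on polytopes \cite{FFL1,FFL2,BK,Gor1,Gor2}. In types $\mathtt A$ and $\mathtt C$ the shortest route we know is that of Kiritchenko \cite{Kir}, who computes initial terms of minors and then compares the volume of the resulting polytope with that of the Gelfand--Tsetlin polytope.

We avoid the count altogether. The highest weights and exponents of essential monomials form a monoid $\Gamma$. Let $\gamma_0=(2\rho;1,\dots,1)$. The proof has three steps, of which the first two are valid in every type.
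\begin{enumerate}
\item If $\gamma$ is a lattice point interior to the cone of $\Gamma$, then $\gamma-\gamma_0\in\Gamma$. This comes from dividing exponents by a large prime.
\item If $\gamma_0$ itself is interior, (1) forces $\Gamma$ to be finitely generated, and then $\Sgm\ne\emptyset$.
\item In the types of Theorem B, the point $\gamma_0$ is interior. This is read off from $2n$ essential monomials of fundamental modules, with three more in type $\mathtt D_4$.
\end{enumerate}
The only representation theory needed is the PBW theorem and the standard presentation of $V(\lambda)$.

The polytopes and the particular degree vectors which accompany Theorem B in \cite{BFF} are not recovered. Our degrees are explicit up to one sufficiently large integer. We do not settle the conjecture of \cite{BFF} that $\Sgm\neq\emptyset$ in every type.

\subsection{Remarks on related work}
Essential monomials and their description by lowest terms are due to Vinberg and to Feigin, Fourier and Littelmann; see \cite{FFL3} and \cite[\S2]{Gor3}. The operator in step (1) is the Frobenius trace \cite[\S1.3]{BrK}, whose compatibility with initial terms was exploited by Knutson \cite{Knu}. Hague \cite{Hag} related Frobenius splittings to the PBW filtration. Products of minors appear as splitting sections in \cite{LT}, and our computation with minors is essentially the one in \cite{Kir}.

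Step (2) uses a lemma of Thurston \cite{Thu} on integer valued norms, for which we give a proof close to de la Salle's \cite{Sal}. Steinert \cite{Ste} went in the opposite direction: assuming finite generation and saturation, he showed that the anticanonical Newton--Okounkov body has a unique interior lattice point and an integral polar dual. That a condition on anticanonical sections should imply finite generation is suggested by results in birational geometry such as \cite{LXZ}, which we do not use.

\subsection{Organization of paper}
Section~\ref{sec:classical} contains steps (1) and (2). Theorem A is proved in Section~\ref{sec:quantum}, which is independent of the rest. Section~\ref{sec:types} carries out step (3) and so proves Theorem B.

\section{Lie algebras and essential monomials}\label{sec:classical}

\subsection{Notations and basic properties}
Write $\alpha_i$ for the simple roots, $\varpi_i$ for the fundamental weights, $\mathcal P$ for the weight lattice and $\Delta_+$ for the set of the $N$ positive roots. Put $\rho=\sum\varpi_i$, and write weights as $\lambda=\sum\lambda_i\varpi_i$. We fix a Chevalley basis, with root vectors $e_\beta,f_\beta$ and coroots $h_\beta$. Monomiality is unaffected by extension of scalars, so we work with the $\Q$-forms of $\g$ and $V(\lambda)$. A root $\beta\in\Delta_+$ \emph{involves} $\alpha_i$ if $(\varpi_i,\beta)>0$. This is equivalent to $f_\beta v_{\varpi_i}\ne0$, where $v_\lambda$ denotes a highest weight vector.

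The \emph{classical degree cone} is
\[
\mathcal D=\{\bd\in\R_{\ge0}^{\Delta_+}\mid d_\alpha+d_\beta>d_{\alpha+\beta}\text{ whenever }\alpha,\beta,\alpha+\beta\in\Delta_+\}.
\]
For integral $\bd\in\mathcal D$, let $\ff_kU(\n^-)$ be spanned by the products $f_{\gamma_1}\cdots f_{\gamma_r}$ with $\sum d_{\gamma_j}\le k$, and put $\ff_kV(\lambda)=\ff_kU(\n^-)v_\lambda$. By the PBW theorem the associated graded algebra is $S(\n^-)$. The ideal $I^\bd(\lambda)$ is the annihilator of the class $v_\lambda^\bd$ of $v_\lambda$ in the associated graded module. The set $\Sgm$ consists of the integral $\bd\in\mathcal D$ for which $I^\bd(\lambda)$ is monomial for every dominant $\lambda$.

\subsection{Modules as spaces of polynomials}
Take variables $x_\beta$ of weight $\beta$, for $\beta\in\Delta_+$, and put $X=\sum x_\beta f_\beta$. Then
\begin{equation}\label{eq:exp}
\exp(X)v_\lambda=\sum_{\bs\in\N^{\Delta_+}}x^\bs w_\bs ,
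\end{equation}
where $w_\bs$ is a positive multiple of the symmetrization of $f^\bs=\prod f_\beta^{s_\beta}$, applied to $v_\lambda$. The $w_\bs$ span $V(\lambda)$. Hence
\[
R_\lambda=\{\xi(\exp(X)v_\lambda)\mid \xi\in V(\lambda)^*\}\subset\Q[x]
\]
has dimension $\dim V(\lambda)$.

Let $\varphi_i$ be the automorphism of $\Q[x]$ given by the substitution
\[
X\longmapsto\log\bigl(\exp(X-x_{\alpha_i}f_{\alpha_i})\exp(x_{\alpha_i}f_{\alpha_i})\bigr).
\]
By the Baker--Campbell--Hausdorff formula, $\varphi_i$ preserves weights and is \emph{triangular}: $\varphi_i(x_\beta)-x_\beta$ only contains variables of height less than that of $\beta$. The following description of $R_\lambda$ is classical \cite{Zhe}.

\begin{lemma}\label{lem:degree}
For dominant $\lambda$ we have
$R_\lambda=\{F\in\Q[x]\mid \deg_{x_{\alpha_i}}\varphi_i(F)\le\lambda_i\text{ for all }i\}$.
\end{lemma}

\begin{proof}
View $F$ as a function on the group $\exp(\n^-)$, and let $U(\n^-)$ act by left invariant differential operators. The pairing $(uF)(1)$ identifies $\Q[x]$ with the graded dual of $U(\n^-)$. By \cite[Theorem 21.4]{Hum},
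\[
V(\lambda)=U(\n^-)\Big/\sum_iU(\n^-)f_{\alpha_i}^{\lambda_i+1}.
\]
So $F\in R_\lambda$ if and only if $f_{\alpha_i}^{\lambda_i+1}F=0$ for all $i$. In the coordinates given by $\varphi_i$, the vector field $f_{\alpha_i}$ is $\partial/\partial x_{\alpha_i}$.
\end{proof}

In particular $R_\lambda R_\mu\subset R_{\lambda+\mu}$.

\subsection{The essential monoid}
Choose an enumeration $\beta_1,\dots,\beta_N$ of $\Delta_+$. Write $x^\bs\prec x^\bt$ if $x^\bs$ has smaller total degree, or if the total degrees agree and the first non-zero coordinate of $\bs-\bt$ is positive. For $F\neq0$ let $\ini(F)$ be the smallest monomial of $F$. Then $\ini(FG)=\ini(F)\ini(G)$. The elements of
\[
E(\lambda)=\{\ini(F)\mid 0\neq F\in R_\lambda\}
\]
are the \emph{essential monomials} for $\lambda$. There are $\dim V(\lambda)$ of them. Reordering a product of root vectors only adds shorter products, so \eqref{eq:exp} gives
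\begin{equation}\label{eq:ess}
x^\bs\in E(\lambda)\iff f^\bs v_\lambda\notin\sspan\{f^\bt v_\lambda\mid x^\bt\prec x^\bs\},
\end{equation}
with the factors of each product taken in any order. Only monomials of the same weight as $x^\bs$ matter here. For instance,
\begin{equation}\label{eq:linear}
1\in E(\varpi_i),\qquad x_\beta\in E(\varpi_i)\ \text{ if $\beta$ involves $\alpha_i$}.
\end{equation}

Put $\Lambda=\mathcal P\times\Z^{\Delta_+}$ and
\[
\Gamma=\{(\lambda,\bs)\mid \lambda\text{ dominant},\ x^\bs\in E(\lambda)\}\subset\Lambda .
\]
This is a monoid, and by \eqref{eq:linear} it generates the group $\Lambda$. Let $C\subset\Lambda\otimes\R$ be the closed convex cone spanned by $\Gamma$. Finally put $\one=(1,\dots,1)$ and $\gamma_0=(2\rho,\one)$.

\subsection{A criterion for the global monomial set}

\begin{theorem}\label{thm:criterion}
Let $\g$ be of any type, and suppose that $\gamma_0$ is an interior point of $C$. Then for all large integers $M$ the degree function $d_{\beta_k}=M^N-M^{N-k}$ belongs to $\Sgm$.
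\end{theorem}

The proof takes up the remainder of this section. For a prime $p$, define a linear map $\tau:\Fp[x]\to\Fp[x]$ by
\[
\tau(x^{p\bt-\one})=x^{\bt-\one},\qquad \tau(x^{\mathbf u})=0\ \text{ if }\mathbf u\not\equiv-\one \pmod p .
\]

\begin{lemma}\label{lem:trace}
The map $\tau$ commutes with every triangular automorphism of $\Fp[x]$.
\end{lemma}

\begin{proof}
Let $\partial_\beta=\partial/\partial x_\beta$ and $\Theta=\prod_\beta\partial_\beta^{p-1}$. Since $(p-1)!=-1$ in $\Fp$, we have $\tau(F)^p=(-1)^N\Theta F$. So it suffices to treat $\Theta$.

A triangular automorphism is a composite of substitutions $\psi:x_\beta\mapsto x_\beta+g$, with $g$ free of $x_\beta$ and the other variables fixed. Write $\Theta=\Theta'\partial_\beta^{p-1}$. The operator $\partial_\beta^{p-1}$ commutes with $\psi$. Its image is spanned by the elements $x_\beta^{pk}u$ with $u$ free of $x_\beta$. Derivations kill $p$-th powers, so
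\[
\Theta'\psi(x_\beta^{pk}u)=(x_\beta+g)^{pk}\,\Theta'u=\psi\Theta'(x_\beta^{pk}u).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:interior}
If $\gamma\in\Lambda$ is an interior point of $C$, then $\gamma-\gamma_0\in\Gamma$.
\end{proposition}

\begin{proof}
Write $\gamma=(\lambda,\bs)$. Choose $\gamma_1,\dots,\gamma_r\in\Gamma$ which generate the group $\Lambda$ and span a cone with $\gamma$ in its interior. Then $k\gamma=\sum n_j\gamma_j$ with positive integers $k,n_j$. Express each of the vectors $b\gamma-\gamma_0$, $0\le b<k$, as an integer combination of the $\gamma_j$, and add large multiples of this relation. We find that $p\gamma-\gamma_0\in\sum\N\gamma_j$ for all large integers $p$.

For each $\gamma_j=(\lambda^j,\bs^j)$ choose $F_j\in R_{\lambda^j}$ with integer coefficients and $\ini(F_j)=x^{\bs^j}$. Let $p$ be a large prime. In particular $p$ divides no initial coefficient of an $F_j$ and no denominator of a $\varphi_i$. By Lemma~\ref{lem:degree}, a suitable product of the $F_j$ reduces to a polynomial $F\in\Fp[x]$ with
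\[
\ini(F)=x^{p\bs-\one},\qquad \deg_{x_{\alpha_i}}\varphi_i(F)\le p\lambda_i-2\quad\text{for all }i.
\]
Put $G=\tau(F)$. The map $\tau$ preserves the order of the monomials that it does not kill. Moreover $\varphi_i(G)=\tau(\varphi_i(F))$ by Lemma~\ref{lem:trace}, and for an integer $t$ the inequality $pt-1\le p\lambda_i-2$ implies $t-1\le\lambda_i-2$. Therefore
\begin{equation}\label{eq:G}
\ini(G)=x^{\bs-\one},\qquad \deg_{x_{\alpha_i}}\varphi_i(G)\le\lambda_i-2\quad\text{for all }i.
\end{equation}
In particular $\lambda-2\rho$ is dominant.

As the $\varphi_i$ preserve weights, we may replace $G$ by its component of the same weight as $x^{\bs-\one}$, and scale its initial coefficient to $1$. For such polynomials \eqref{eq:G} is a finite system of linear equations with rational coefficients, independent of $p$. It is solvable modulo all large primes, hence solvable over $\Q$. By Lemma~\ref{lem:degree}, $x^{\bs-\one}\in E(\lambda-2\rho)$.
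\end{proof}

\begin{proposition}\label{prop:fg}
If $\gamma_0$ is an interior point of $C$, then $\Gamma=C\cap\Lambda$, and this monoid is finitely generated.
\end{proposition}

\begin{proof}
If $\gamma\in C\cap\Lambda$, then $\gamma+\gamma_0$ is interior, so $\gamma\in\Gamma$ by Proposition~\ref{prop:interior}. By Gordan's lemma it remains to show that $C$ is rational polyhedral. For $y\in\Lambda\otimes\R$ put
\[
u(y)=\max\{t\in\R\mid y-t\gamma_0\in C\}.
\]
The maximum exists because $\gamma_0$ is interior and the points of $C$ have dominant first component. The function $u$ is concave and positively homogeneous, hence Lipschitz, and $C=\{u\ge0\}$.

We claim that $u(\Lambda)\subset\Z$. Suppose that $\gamma\in\Lambda$ and $a<u(\gamma)<a+1$ with $a\in\Z$. Then $\gamma-a\gamma_0$ is interior. Proposition~\ref{prop:interior} gives $\gamma-(a+1)\gamma_0\in C$, a contradiction.

Now we apply Thurston's argument. A concave function is differentiable on a dense set. Let $\ell$ be the differential of $u$ at a point $y$ of this set. By homogeneity,
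\[
u(ky+w)=k\,u(y)+\ell(w)+o(1)\qquad(k\to\infty),
\]
uniformly for bounded $w$. Choose $y_k\in\Lambda$ at bounded distance from $ky$. For $e\in\Lambda$ we get $\ell(e)=\lim\,(u(y_k+e)-u(y_k))\in\Z$. So the differentials are integral, and since they are bounded there are only finitely many, say $\ell_1,\dots,\ell_r$. By concavity and homogeneity, the differential at $y$ is $\ge u$ everywhere, with equality at $y$. Thus $u=\min\ell_j$ on a dense set, hence everywhere, and $C=\{\ell_1\ge0,\dots,\ell_r\ge0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For $M\ge2$ we have $M^N/2\le d_\beta<M^N$, so $\bd\in\mathcal D$. Any single relation $x^\bs\prec x^\bt$ implies $\bd\cdot\bs<\bd\cdot\bt$ once $M$ is large.

Choose polynomials realizing a finite set of generators of $\Gamma$. Take $M$ so large that in each of them the initial monomial has strictly smaller $\bd$-degree than all the other monomials. Taking products, we obtain for every $x^\bs\in E(\lambda)$ an element
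\[
G_\bs=x^\bs+(\text{terms of larger $\bd$-degree})\in R_\lambda,\qquad \ini(G_\bs)=x^\bs .
\]
These form a basis of $R_\lambda$. Hence $\exp(X)v_\lambda=\sum_{x^\bs\in E(\lambda)} G_\bs z_\bs$ for a basis $(z_\bs)$ of $V(\lambda)$. Compare this with \eqref{eq:exp}. Modulo the span of the $z_\bs$ with $\bd\cdot\bs<\bd\cdot\bt$, the vector $w_\bt$ equals $z_\bt$ if $x^\bt\in E(\lambda)$, and $0$ otherwise. It follows that
\[
\ff_kV(\lambda)=\sspan\{w_\bt\mid\bd\cdot\bt\le k\}=\sspan\{z_\bs\mid \bd\cdot\bs\le k\}.
\]
The class of $w_\bt$ in degree $\bd\cdot\bt$ is a positive multiple of $f^\bt v_\lambda^\bd$. So the vectors $f^\bt v_\lambda^\bd$ with $x^\bt\in E(\lambda)$ are linearly independent, and all the others vanish. Thus $I^\bd(\lambda)$ is spanned by monomials.
\end{proof}

\section{Quantum groups and quantum degree cones}\label{sec:quantum}

\subsection{Root vectors and the cone}
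In this section $\beta_1,\dots,\beta_N$ is the convex order attached to $\underline w_0$, and $F_{\beta_k}\in U_q(\n^-)$ are Lusztig's root vectors. The ordered monomials $F^\bs=F_{\beta_1}^{s_1}\cdots F_{\beta_N}^{s_N}$ form a basis of $U_q(\n^-)$ \cite[Corollary 40.2.2]{Lus}. For $i<j$ the Levendorskii--Soibelman formula \cite{LS} states that
\begin{equation}\label{eq:LS}
F_{\beta_j}F_{\beta_i}-q^{-(\beta_i,\beta_j)}F_{\beta_i}F_{\beta_j}=\sum_\bs c^{ij}_\bs F^\bs ,
\end{equation}
where $\bs$ is supported strictly between $i$ and $j$ and $\sum s_k\beta_k=\beta_i+\beta_j$. By definition,
\[
\Dq=\{\bd\in\R_{\ge0}^{\Delta_+}\mid d_{\beta_i}+d_{\beta_j}>\bd\cdot\bs\ \text{ whenever }c^{ij}_\bs\ne0\}.
\]
The algebra $S_q(\n^-)$ has generators $y_1,\dots,y_N$ and relations $y_iy_j=q^{(\beta_i,\beta_j)}y_jy_i$ for $i<j$. The filtration in Theorem A is $\ff_k=\sspan\{F^\bs\mid\bd\cdot\bs\le k\}$, and the identification with $S_q(\n^-)$ is the one sending the class of $F_{\beta_k}$ to $y_k$.

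\subsection{Proof of Theorem A}
The cone is cut out of $\R_{\geq0}^{\Delta_+}$ by finitely many strict homogeneous linear inequalities. Let $M$ be twice the largest height of a root. Each $\bs$ in \eqref{eq:LS} has $\sum s_k\le M$. So $d_{\beta_k}=M^k$ satisfies $\bd\cdot\bs\le M\cdot M^{j-1}<d_{\beta_i}+d_{\beta_j}$, and $\Dq\neq\emptyset$.

If the associated graded algebra is $S_q(\n^-)$, the left side of \eqref{eq:LS} has filtration degree less than $d_{\beta_i}+d_{\beta_j}$. Since the $F^\bs$ are a basis, so does each term on the right. Hence $\bd\in\Dq$.

Conversely, let $\bd\in\Dq$ be integral. By \eqref{eq:LS}, exchanging two adjacent letters in a word in the root vectors multiplies it by a power of $q$ and adds words of smaller degree. By induction on $k$, a word of degree $k$ is congruent modulo $\ff_{k-1}$ to a power of $q$ times its ordered rearrangement. Thus $\ff_k\ff_l\subset\ff_{k+l}$. In the associated graded algebra the classes of the $F_{\beta_k}$ satisfy the relations of $S_q(\n^-)$, and their ordered monomials form a basis. \qed

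\section{Global monomial sets}\label{sec:types}

By Theorem~\ref{thm:criterion}, Theorem B follows once we find, in each type, an enumeration of $\Delta_+$ for which $\gamma_0$ is interior to $C$.

\subsection{A test for the interior}
In each case we give a factorization
\begin{equation}\label{eq:fact}
\prod_{\beta\in\Delta_+}x_\beta=\prod_{i=1}^n\mu_i\mu_i',\qquad \mu_i,\mu_i'\in E(\varpi_i).
\end{equation}
It shows that $\gamma_0\in\Gamma$. Suppose that $\gamma_0$ is not interior. Then there is a non-zero linear form $\sum\eta_i\lambda_i-\sum c_\beta s_\beta$ which is non-negative on $\Gamma$ and vanishes at $\gamma_0$. Put $c(x^\bs)=\sum c_\beta s_\beta$. The form vanishes on each of the $2n$ summands of $\gamma_0$ given by \eqref{eq:fact}, so
\begin{equation}\label{eq:support}
c(\mu)\le\eta_i\ \text{ for all }\mu\in E(\varpi_i),\qquad c(\mu_i)=c(\mu_i')=\eta_i .
\end{equation}
By \eqref{eq:linear}, $\eta_i\ge0$, and $c_\beta\le\eta_i$ whenever $\beta$ involves $\alpha_i$. Call $\alpha_i$ \emph{null} if $\eta_i=0$. We obtain the following rule.
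\begin{enumerate}
\item[$(*)$] If every root occurring in $\mu_j'$ involves a null simple root, for example if $\mu_j'=1$, then $\alpha_j$ is null.
\end{enumerate}
If all simple roots were null, the $c_\beta$ would be non-positive with sum $2\sum\eta_i=0$, and the form would be zero. So in each case \emph{it suffices to give \eqref{eq:fact} and to deduce from \eqref{eq:support} that all simple roots are null.}

\subsection{Global monomial sets: $\mathtt A_n$ and $\mathtt C_n$}
Let $b_1,\dots,b_m$ be a weight basis of the natural module, in decreasing order of weights, so $m=n+1$ or $m=2n$. For $i<j$ the difference of the weights of $b_i$ and $b_j$ is a positive root of height $j-i$. It involves $\alpha_k$ if $i\le k<j$ and $k\le n$. Denote its variable by $x_{ij}$. With the usual normalization $Xb_i=\sum_{j>i}\pm x_{ij}b_j$, and each variable occurs exactly once among the $x_{ij}$ with $i+j\le2n+1$.

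Enumerate the roots by decreasing height, breaking ties arbitrarily. For $3\le r\le2n+1$ put
\[
\pi_r=\prod_{i<j\le m,\ i+j=r}x_{ij},\qquad k=\lfloor(r-1)/2\rfloor .
\]
We claim that $\pi_r\in E(\varpi_k)$. The indices in this product form sets $I\subset\{1,\dots,k\}$ and $J=r-I\subset\{k+1,\dots,m\}$. Take $v_{\varpi_k}=b_1\wedge\dots\wedge b_k$. In $\exp(X)v_{\varpi_k}$, consider the coefficient of the wedge obtained by replacing the $b_i$, $i\in I$, with the $b_j$, $j\in J$. It lies in $R_{\varpi_k}$ and equals
\[
\pm\det(\pm x_{ij})_{i\in I,\,j\in J}+(\text{terms of total degree}>|I|).
\]
The entry with $i$ least and $j$ greatest has larger height than all the other entries. Expanding along it and repeating shows that the initial monomial is $\pi_r$.

Now take
\[
\mu_k=\pi_{2k+1}\quad(k\le n),\qquad \mu_k'=\pi_{2k+2}\quad(k<n),\qquad\mu_n'=1 .
\]
This is a factorization \eqref{eq:fact}. For $k<n$ every root occurring in $\mu_k'$ involves $\alpha_{k+1}$. By $(*)$ the roots $\alpha_n,\alpha_{n-1},\dots,\alpha_1$ are null in turn.

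\subsection{Quadratic essential monomials}
The other three types only need monomials of degree at most two. Call a root \emph{earlier} than a pair of roots if it precedes both of them in the enumeration.

\begin{lemma}\label{lem:quad}
Let $\beta,\gamma\in\Delta_+$ both involve $\alpha_i$. Then $x_\beta x_\gamma\in E(\varpi_i)$ in each of the following cases.
\begin{enumerate}
\item We have $(\beta,\gamma)=0$ and $\beta+\gamma\notin\Delta_+$, and no decomposition of $\beta+\gamma$ into two positive roots involving $\alpha_i$ uses an earlier root.
\item The weight $\varpi_i$ is the highest root $\theta$, we have $\beta+\gamma=\theta$, and $\beta$ is not in the span of $\theta$ and the earlier roots $\beta'$ with $\theta-\beta'\in\Delta_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq:ess}. A smaller monomial of the same weight is linear, or is quadratic and contains an earlier root.

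(1) The vector $f_\gamma v_{\varpi_i}$ is non-zero and its weight pairs positively with $\beta$, so $f_\beta f_\gamma v_{\varpi_i}\ne0$. No linear monomial has weight $\beta+\gamma$. Every smaller quadratic one contains a root not involving $\alpha_i$, whose root vector kills $v_{\varpi_i}$.

(2) Here the module is $\g$, with highest weight vector $e_\theta$. The vector $f_\theta e_\theta$ is a multiple of $h_\theta$. For every decomposition $\theta=\beta'+\gamma'$ into positive roots, $f_{\beta'}f_{\gamma'}e_\theta$ is a non-zero multiple of $h_{\beta'}$. The hypothesis gives \eqref{eq:ess}.
\end{proof}

The last condition in (1) is automatic if $\beta$ is the first root of the enumeration that involves $\alpha_i$. Below we name a root by its coefficients in the simple roots. We only specify the beginning of each enumeration, and the rest is arbitrary. The monomials of degree at most one are essential by \eqref{eq:linear}.

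\subsection{Global monomial set: $\mathtt G_2$}
Let $\alpha_1$ be short. Begin the enumeration with $10,\ 01,\ 11$, and take
\[
\begin{array}{c|cc}
i&\mu_i&\mu_i'\\ \hline
1&x_{10}x_{32}&1\\
2&x_{01}x_{21}&x_{11}x_{31}
\end{array}
\]
In each of the three products the roots are orthogonal and their sum is not a root. The first roots involving $\alpha_1$ and $\alpha_2$ are $10$ and $01$. For $\mu_2'$, the only earlier root involving $\alpha_2$ is $01$, and $42-01$ is not a root. So Lemma~\ref{lem:quad}(1) applies to all three. By $(*)$, first $\alpha_1$ and then $\alpha_2$ is null.

\subsection{Global monomial set: $\mathtt B_3$}
Let $\alpha_1=\ve_1-\ve_2$, $\alpha_2=\ve_2-\ve_3$ and $\alpha_3=\ve_3$, so that $\varpi_2=\theta=122$. Begin the enumeration with $001,\ 010,\ 011,\ 110$, and take
\[
\begin{array}{c|cc}
i&\mu_i&\mu_i'\\ \hline
3&x_{001}x_{122}&1\\
2&x_{010}x_{012}&x_{011}x_{111}\\
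1&x_{100}&x_{110}x_{112}
\end{array}
\]
The monomials $\mu_3$, $\mu_2$, $\mu_1'$ correspond to the orthogonal pairs
\[
\{\ve_3,\ \ve_1+\ve_2\},\qquad\{\ve_2-\ve_3,\ \ve_2+\ve_3\},\qquad\{\ve_1-\ve_3,\ \ve_1+\ve_3\},
\]
whose sums are not roots. Each contains the first root involving the relevant $\alpha_i$, so Lemma~\ref{lem:quad}(1) applies. For $\mu_2'$ use Lemma~\ref{lem:quad}(2): the only earlier $\beta'$ with $\theta-\beta'\in\Delta_+$ is $010$, and $011\notin\sspan\{122,010\}$. By $(*)$, the roots $\alpha_3,\alpha_2,\alpha_1$ are null in turn.

\subsection{Global monomial set: $\mathtt D_4$}
Let $\alpha_i=\ve_i-\ve_{i+1}$ for $i\le3$ and $\alpha_4=\ve_3+\ve_4$, so that $\varpi_2=\theta=1211$. Begin the enumeration with $1000,\ 0100,\ 0110,\ 1110,\ 1101$, and take
\[
\begin{array}{c|cc}
i&\mu_i&\mu_i'\\ \hline
1&x_{1000}x_{1211}&x_{1100}\\
2&x_{0100}&x_{1110}x_{0101}\\
3&x_{0010}&x_{0110}x_{1111}\\
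4&x_{0001}&x_{1101}x_{0111}
\end{array}
\]
The monomials $\mu_1$, $\mu_3'$, $\mu_4'$ correspond to the orthogonal pairs
\[
\{\ve_1-\ve_2,\ \ve_1+\ve_2\},\qquad\{\ve_2-\ve_4,\ \ve_1+\ve_3\},\qquad\{\ve_1+\ve_4,\ \ve_2+\ve_3\},
\]
whose sums are not roots. Each contains the first root involving the relevant $\alpha_i$, so Lemma~\ref{lem:quad}(1) applies. For $\mu_2'$ use Lemma~\ref{lem:quad}(2): the earlier $\beta'$ with $\theta-\beta'\in\Delta_+$ are $0100$ and $0110$, and $1110\notin\sspan\{1211,0100,0110\}$.

The three roots $\gamma=1110,\ 1101,\ 0111$ involve $\alpha_2$ and are orthogonal to $0100$, the first root involving $\alpha_2$. So $x_{0100}x_\gamma\in E(\varpi_2)$ by Lemma~\ref{lem:quad}(1). Since $c_{0100}=c(\mu_2)=\eta_2$, \eqref{eq:support} gives $c_\gamma\le0$ for these three roots. Hence
\[
\eta_4=c_{1101}+c_{0111}\le0,\qquad\text{and then}\qquad \eta_2=c_{1110}+c_{0101}\le\eta_4\le0 .
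\]
Thus $\alpha_4$ and $\alpha_2$ are null. By $(*)$ so are $\alpha_1$ and $\alpha_3$. This completes the proof of Theorem B. \qed

\begin{thebibliography}{FFL3}

\bibitem[BFF]{BFF} T.~Backhaus, X.~Fang, G.~Fourier, \emph{Degree cones and monomial bases of Lie algebras and quantum groups}, arXiv:1605.00417.

\bibitem[BK]{BK} T.~Backhaus, D.~Kus, \emph{The PBW filtration and convex polytopes in type $\mathtt B$}, arXiv:1504.06522.

\bibitem[BrK]{BrK} M.~Brion, S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[FFR]{FFR} X.~Fang, G.~Fourier, M.~Reineke, \emph{PBW-type filtration on quantum groups of type $A_n$}, arXiv:1503.05428.

\bibitem[FFL1]{FFL1} E.~Feigin, G.~Fourier, P.~Littelmann, \emph{PBW filtration and bases for irreducible modules in type $A_n$}, Transform. Groups 16 (2011), 71--89.

\bibitem[FFL2]{FFL2} E.~Feigin, G.~Fourier, P.~Littelmann, \emph{PBW filtration and bases for symplectic Lie algebras}, Int. Math. Res. Not. (2011), 5760--5784.

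\bibitem[FFL3]{FFL3} E.~Feigin, G.~Fourier, P.~Littelmann, \emph{Favourable modules: filtrations, polytopes, Newton--Okounkov bodies and flat degenerations}, Transform. Groups 22 (2017), 321--352.

\bibitem[Gor1]{Gor1} A.~Gornitskii, \emph{Essential signatures and canonical bases of irreducible representations of the group $G_2$}, Math. Notes 97 (2015).

\bibitem[Gor2]{Gor2} A.~Gornitskii, \emph{Essential signatures and canonical bases for irreducible representations of $D_4$}, preprint, 2015.

\bibitem[Gor3]{Gor3} A.~Gornitskii, \emph{Essential signatures and monomial bases for $B_n$ and $D_n$}, arXiv:1611.07381.

\bibitem[Hag]{Hag} C.~Hague, \emph{Degenerate coordinate rings of flag varieties and Frobenius splitting}, arXiv:1307.7634.

\bibitem[Hum]{Hum} J.~E.~Humphreys, \emph{Introduction to Lie algebras and representation theory}, Springer, 1972.

\bibitem[Kir]{Kir} V.~Kiritchenko, \emph{Newton--Okounkov polytopes of flag varieties for classical groups}, arXiv:1902.02511.

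\bibitem[Knu]{Knu} A.~Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

\bibitem[LT]{LT} N.~Lauritzen, J.~F.~Thomsen, \emph{Maximal compatible splitting and diagonals of Kempf varieties}, Ann. Inst. Fourier 61 (2011).

\bibitem[LS]{LS} S.~Levendorskii, Y.~Soibelman, \emph{Algebras of functions on compact quantum groups, Schubert cells and quantum tori}, Comm. Math. Phys. 139 (1991), 141--170.

\bibitem[LXZ]{LXZ} Y.~Liu, C.~Xu, Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. 196 (2022), 507--566.

\bibitem[Lus]{Lus} G.~Lusztig, \emph{Introduction to quantum groups}, Progr. Math. 110, Birkh\"auser, 1993.

\bibitem[Sal]{Sal} M.~de la Salle, \emph{On norms taking integer values on the integer lattice}, arXiv:1604.01578.

\bibitem[Ste]{Ste} C.~Steinert, \emph{Reflexivity of Newton--Okounkov bodies of partial flag varieties}, arXiv:1902.07105.

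\bibitem[Thu]{Thu} W.~P.~Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no.~339, 99--130.

\bibitem[Zhe]{Zhe} D.~P.~Zhelobenko, \emph{Compact Lie groups and their representations}, Transl. Math. Monogr. 40, Amer. Math. Soc., 1973.

\end{thebibliography}

\end{document}
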